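\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{intheorem}{Theorem}
\renewcommand{\theintheorem}{\Alph{intheorem}}

\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Mpt}{\mathbb M}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\HH}{\mathsf H}
\newcommand{\LogH}{\operatorname{Log}\!\mathsf H}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uk}{\underline{\kappa}}
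\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\LogCH}{LogCH}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\LogDR}{LogDR}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}

\title{A Givental--Teleman theorem for the logarithmic double ramification cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The logarithmic double ramification cycle satisfies splitting formulas along both gluing maps of pierced curves. We prove that these formulas determine it in the logarithmic Chow ring, for every twist and every rank. In cohomology we find all their solutions with semisimple coefficients. Each is the product of the logarithmic double ramification cycle and the graph sum of a unique normalised $R$-matrix, which now depends on a tangency. The case of rank zero recovers the Givental--Teleman classification. We also show that Zvonkine's formula characterises the classical double ramification cycle.
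\end{abstract}

\section{Introduction}

This paper solves the equations that the \emph{logarithmic (twisted) double ramification cycle} satisfies along the gluing maps
\[
\Mbar_{g_1,n_1+1}\times\Mbar_{g_2,n_2+1}\to\Mbar_{g,n},\qquad \Mbar_{g-1,n+2}\to\Mbar_{g,n}.
\]

The splitting formulas of classical Gromov--Witten theory owe much of their strength to a converse: by the work of Givental and Teleman \cite{Giv,Tel}, all their semisimple solutions can be written down. Logarithmic splitting formulas are recent. Holmes and Spelier \cite{HS} constructed logarithmic gluing maps and proved the separating formula for the logarithmic double ramification cycle. Spelier \cite{Spe} found its loop formula, and Herr, Holmes and Spelier \cite{HHS} have since treated general logarithmic targets. Both \cite{HS} and \cite{Spe} give Givental--Teleman reconstruction as a motivation, but to our knowledge no converse to Spelier's formula was known. We prove one for the targets $\mathbb G_{\log}^r$, whose theory governs the logarithmic Gromov--Witten invariants of toric varieties \cite{RUK}.

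We begin with the formulas themselves. The results are stated in Section~\ref{insec:results}, and Section~\ref{insec:proof} describes the geometry of the proof.

\subsection{The splitting formulas}

Fix a rank $r\geq0$, the lattice $N=\Z^r$ and a twist $k\in N$. For $A\in N^n$ with sum $k(2g-2+n)$, the class
\[
\LogDR_g(A)\in\LogCH^{rg}(\Mbar_{g,n})
\]
is the virtual class of the locus where the $r$ line bundles $\omega_{\log}^{-k}(\sum_ia_ip_i)$ are trivial as log line bundles \cite{Hol,MWi,HSc}. For $r=1$ its pushforward to $\Mbar_{g,n}$ is the double ramification cycle $\DR_g(A)$. Explicit formulas for these classes are given in \cite{JPPZ,BHPSS,HMPPS}.

The classes $\LogDR_g(A)$ are compatible with forgetting a marking of tangency $k$, and they split as products along separating gluing maps \cite{BR,HS}. These two properties do not single them out, since the classes $\lambda_g^r$ share them. The loop formula of \cite{Spe} consists of the identities
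\begin{gather*}
\LogDR_g(A,b,-b)\cdot\Phi(\delta_s)=0\qquad(1\leq s\leq r),\\
\gl^*\LogDR_{g+1}(A)=\sum_{b\in N}\LogDR_g(A,b,-b)\cdot\prod_{s=1}^r\Phi(\max(\delta_s,0)).
\end{gather*}
Here $\delta=(\delta_1,\dots,\delta_r)$ is the tropical displacement between the two markings being glued, and $\Phi$ turns piecewise linear functions into divisor classes.

We regard these formulas as equations, and allow coefficients in a semisimple Frobenius algebra $V$. A solution is a system of logarithmic classes $\Omega_g(A;v_1,\dots,v_n)$ with $v_i\in V$. We call it a \emph{toric field theory} (Definition~\ref{def:tft}). No polynomiality in $A$ is assumed, and nothing is assumed about the support of the classes or about their being tautological. For $r=0$ the axioms are those of a cohomological field theory with unit.

\subsection{Reconstruction and classification}\label{insec:results}

Write $\tau$ for the topological field theory of $V$. Our first result holds in the logarithmic Chow ring.

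\begin{intheorem}[Theorem~\ref{thm:reconstruction}]\label{inthm:A}
Every toric field theory satisfies
\[
\Omega_g(A;v)=\tau_g(v)\cdot\LogDR_g(A)+(\text{classes of codimension}>rg).
\]
In particular, $\LogDR$ is the only symmetric system of classes of codimension $rg$ that equals $1$ in genus $0$ and satisfies the forgetful, separating and loop formulas.
\end{intheorem}

The main result determines all higher terms. An \emph{$R$-matrix} is a family of series
\[
R(a,z)=1+R_1(a)z+R_2(a)z^2+\cdots\in\End(V)[[z]],\qquad a\in N,
\]
with $R(a,z)R(-a,-z)^*=1$. Apart from this condition, the dependence on $a$ is arbitrary. We call $R$ \emph{normalised} if, for each $d\geq1$, all forward differences of order $d+1$ of the diagonal entries of $R_d(a)$ vanish at $a=0$. Matrix entries always refer to the basis of primitive idempotents.

On the double ramification locus each node has a tangency. We can therefore form Givental's sum over stable graphs, using at each half-edge the matrix $R(a,z)$ that belongs to its tangency. We denote the result by $c_R$ (Definition~\ref{def:cR}).

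\begin{intheorem}[Theorem~\ref{thm:classification}]\label{inthm:B}
The map
\[
R\longmapsto c_R\cdot\LogDR
\]
is a bijection from normalised $R$-matrices to toric field theories with values in logarithmic cohomology.
\end{intheorem}

For $r=0$ every $R$-matrix is normalised, and we recover Teleman's theorem. For all $r$ it follows that each cohomological solution lifts to the logarithmic Chow ring. Moreover, a solution is determined by its genus $0$ part together with finitely many constants for each order in $z$ (Corollary~\ref{cor:genus0}). We do not claim that every solution in the Chow ring comes from an $R$-matrix.

The classical cycle satisfies a quadratic loop formula, found by Zvonkine for $k=0$ and proven for all $k$ in \cite[Theorem~B]{Spe}. It too has a converse.

\begin{intheorem}[Theorem~\ref{thm:classical}]\label{inthm:C}
The cycles $\DR_g(A)\in\CH^g(\Mbar_{g,n})$ form the only symmetric system of classes of codimension $g$ that equals $1$ in genus $0$ and satisfies the forgetful formula, the separating formula and Zvonkine's formula.
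\end{intheorem}

\subsection{The geometry of the proof}\label{insec:proof}

Teleman's method is to attach handles until a class lies in the stable range of the cohomology of $\Mcal_{g,n}$. For $r>0$ each handle raises the codimension by $r$, so the stable range is never reached. We therefore first divide by the double ramification cycle.

Consider the leading term of the difference of two solutions. The separating formula says that tangencies add when markings collide. This forces the leading term to depend only on the line bundle $\omega_{\log}^{-k}(\sum_ia_ip_i)$, so it descends to the Picard stack. There the loop formula says that the Poincar\'e class annihilates it. By Fourier duality it is then a multiple of the zero section (Theorem~\ref{thm:division}). This gives Theorems~\ref{inthm:A} and~\ref{inthm:C}. The quotient has codimension independent of $g$. We extend its coefficients over the boundary by integrating over $rg$ or more auxiliary markings, and only then apply stability.

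Several of the tools are borrowed. Descent from symmetric powers to the Picard stack follows Deligne's approach to geometric class field theory. The double ramification cycle is studied on the Picard stack in \cite{BHPSS}, and through the Fourier transform of \cite{DM} in \cite{BMP}. The role of differential operators in genus $0$ is familiar from \cite{DSV}. The graph sum is modelled on \cite{PPZ}, and the stratification in Section~\ref{subsec:small} is Teleman's.

\subsection{Overview of the paper}

Section~\ref{sec:background} collects the background. Section~\ref{sec:tft} defines toric field theories and constructs one from each $R$-matrix. In Section~\ref{sec:division} we prove the divisibility theorem. We deduce Theorems~\ref{inthm:A} and~\ref{inthm:C} in Section~\ref{sec:reconstruction}, and Theorem~\ref{inthm:B} in Section~\ref{sec:classification}.

\section{Background}\label{sec:background}

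We work over $\C$ and with complex coefficients.

\subsection{Logarithmic Chow and cohomology}

The symbol $\HH^d(X)$ stands for either the operational Chow group $\CH^d(X)$ or the cohomology group $H^{2d}(X)$. In both cases we call $d$ the codimension.

A \emph{test space} for $X$ is a map $T\to X$ from a connected smooth Deligne--Mumford stack. On a singular $X$ we identify two classes if they agree on all test spaces. In Chow this changes nothing. Pullback along an alteration of test spaces is injective, so vanishing can be checked after an alteration.

For a log stack $X$, let $\LogH(X)$ be the colimit of $\HH(Y)$ over the log blowups $Y\to X$. For $X=\Mbar_{g,n}$ we always take $Y$ smooth, and we write $\overline c\in\HH(\Mbar_{g,n})$ for the pushforward of a logarithmic class $c$.

\subsection{Pierced curves}

The stack $\Mpt_{g,n}$ of \cite{HS} is $\Mbar_{g,n}$ with a log structure that also records a length for each leg. We regard logarithmic classes on $\Mbar_{g,n}$ as classes on $\Mpt_{g,n}$ by pullback.

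Let $\Gamma$ be a stable graph with one edge, and let $\Mpt_\Gamma$ and $\Mbar_\Gamma$ be the products of the moduli spaces at its vertices. There is a log map $\gl:\Mpt_\Gamma\to\Mbar_{g,n}$ lifting the usual gluing map. The length of the new edge is the sum of the lengths of the two glued legs.

\begin{lemma}\label{lem:lift}
Let $Y$ be a log blowup of $\Mbar_{g,n}$, and let $Y'$ be a log blowup of $\Mpt_\Gamma$ that maps to $Y$.
\begin{enumerate}
\item A test space $T\to Y$ lying over the boundary divisor of $\Gamma$ lifts to $Y'$ after an alteration.
\item Suppose $\Gamma$ is separating and $\gl^*c=\sum c_1\otimes c_2$, with $c\in\LogH(\Mbar_{g,n})$ and $c_i\in\LogH(\Mbar_{g_i,n_i+1})$. Then $\gl^*\overline c=\sum\overline c_1\otimes\overline c_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
On characteristic monoids $\gl$ is built from the diagonal $\mathbb N\to\mathbb N^2$, identities and free generators, so it is integral and saturated. The pullback of $Y$ to $\Mpt_\Gamma$ therefore has underlying stack $Y\times_{\Mbar_{g,n}}\Mbar_\Gamma$. Log blowups are proper and surjective, so $Y'$ maps properly onto this fibre product. This proves (1).

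For (2), take $Y$ carrying $c$ and smooth log blowups $Y_i$ carrying the $c_i$. Choose $Y'$ so fine that it maps to $Y_1\times Y_2$ and the assumed identity holds on it. Lift the cycle class $\gl^![Y]$ to a class $\beta$ on $Y'$. Then $\gl^*\overline c$ is the pushforward of $\sum(c_1\otimes c_2)\cap\beta$. The image of $\beta$ in $Y_1\times Y_2$ has top dimension and pushes forward to $[\Mbar_\Gamma]$, so it is the fundamental class. Now apply the projection formula.
\end{proof}

\subsection{The logarithmic double ramification cycle}

Fix $N=\Z^r$, with basis $u_1,\dots,u_r$, and $k\in N$. We say that $A\in N^n$ has \emph{type} $(g,n)$ if $n\geq1$, $2g-2+n>0$ and $\sum a_i=k(2g-2+n)$.

A \emph{weighting} of a stable graph assigns $w_h\in N$ to each half-edge $h$. It takes the value $a_i$ on leg $i$ and opposite values on the two halves of an edge, and its values at a vertex $x$ add up to $k(2g(x)-2+n(x))$. An $N$-valued piecewise linear function $\alpha$ on a log curve is \emph{balanced} if it is linear on edges and legs and its outgoing slopes form a weighting. Such a function is unique up to a constant.

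We recall the following description from \cite{Hol,MWi,HSc}. On a fine enough log blowup $Y$ of $\Mbar_{g,n}$, the log curves admitting a balanced function form an open substack $U_A$. It contains all curves of compact type. The $r$ line bundles $\omega_{\log}^{-k}(\alpha)$ have multidegree $0$ and define a map $\sigma_A:U_A\to(\Jac^{\underline0})^r$. The zero locus of $\sigma_A$ is closed in $Y$, and $\LogDR_g(A)$ is the pushforward to $Y$ of the refined pullback $\sigma_A^![0]$. It is the product of the rank one cycles of the $r$ coordinates of $A$, and it annihilates every cycle supported off $U_A$.

For $(A,b,-b)$ of type $(g,n)$, let $\delta_1,\dots,\delta_r$ be the piecewise linear functions $\delta^\theta$ on $\Mpt_{g,n}$ that \cite{Spe} attaches to its coordinates. We fix the stability conditions $\theta$ once and for all. Wherever a balanced function exists, we have $\delta=\alpha(p_n)-\alpha(p_{n-1})$.

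\subsection{Stable cohomology}\label{subsec:stable}

Let $\kappa_m$ denote the usual kappa classes on $\Mbar_{g,n}$, and $\uk_m$ those pulled back from $\Mbar_g$. On $\Mcal_{g,n}$ we have $\kappa_m=\uk_m+\sum_i\psi_i^m$. By \cite{Har,Loo,MWe}, in any bounded range of degrees the map
\[
\C[\uk_1,\uk_2,\dots,\psi_1,\dots,\psi_n]\to H^*(\Mcal_{g,n})
\]
is an isomorphism for all sufficiently large $g$, uniformly in $n$.

We also use the following consequence of the Gysin sequence. Suppose a smooth stack is built by adding finitely many smooth closed strata one at a time. Suppose that multiplication by each normal Euler class is injective into degree $2d$. Then a class of degree $2d$ that vanishes on every stratum is zero.

\section{Toric field theories}\label{sec:tft}

Fix a finite-dimensional commutative semisimple Frobenius algebra $V$, with pairing $\eta$ and inverse bivector $\eta^{-1}$. The letter $\eps$ denotes a primitive idempotent. The topological field theory $\tau$ is given by $\tau_g(\eps,\dots,\eps)=\eta(\eps,\eps)^{1-g}$, and it vanishes on lists that contain two different primitive idempotents.

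\begin{definition}\label{def:tft}
A \emph{toric field theory} consists of classes $\Omega_g(A;v_1,\dots,v_n)\in\LogH(\Mbar_{g,n})$, for all $A$ of type $(g,n)$, that are multilinear in the $v_i\in V$ and satisfy the following axioms.
\begin{enumerate}
\item[(T1)] They are equivariant for permutations of the markings, and $\Omega_0(A;v)=\tau_0(v)$ for $n=3$.
\item[(T2)] The class $\Omega_g(A,k;v,1)$ is the pullback of $\Omega_g(A;v)$ along the forgetful map.
\item[(T3)] For a separating gluing map we have
\[
\gl^*\Omega_g(A;v)=\sum_\eps\eta(\eps,\eps)^{-1}\,\Omega_{g_1}(A_1,b;v^{(1)},\eps)\otimes\Omega_{g_2}(A_2,-b;v^{(2)},\eps),
\]
where $b$ is determined by the types.
\item[(T4)] For $A$ of type $(g+1,n-2)$, all $b\in N$ and all $s$, we have $\Omega_g(A,b,-b;-)\cdot\Phi(\delta_s)=0$.
\item[(T5)] For the loop gluing map we have
\[
\gl^*\Omega_{g+1}(A;v)=\sum_{b\in N}\Omega_g(A,b,-b;v,\eta^{-1})\cdot\prod_{s=1}^r\Phi(\max(\delta_s,0)),
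\]
with only finitely many non-zero terms.
\end{enumerate}
\end{definition}

Axiom (T4) says that each factor $\max(\delta_s,0)$ may be replaced by $\max(-\delta_s,0)$. So for $r=1$ and $V=\C$, axioms (T4) and (T5) together are the formula of \cite[Theorem~A]{Spe}, which includes both expressions.

\begin{proposition}\label{prop:drtft}
The classes $\tau_g(v)\cdot\LogDR_g(A)$ form a toric field theory.
\end{proposition}

\begin{proof}
Axioms (T4) and (T5) follow from \cite[Theorem~A]{Spe}, applied to each coordinate. Axiom (T1) is clear. For $k=0$, axioms (T2) and (T3) are in \cite{HS}, and the following argument covers all $k$.

A curve glued at a separating node admits a balanced function exactly when both pieces do. Its multidegree $0$ Jacobian is the product of those of the pieces, and $\sigma_A$ is the product of their sections. So the refined pullbacks of the zero sections multiply. Likewise, forgetting a marking of tangency $k$ changes neither the existence of $\alpha$, nor the Jacobian, nor the section.
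\end{proof}

Let $\mathfrak W_A$ be the stack of stable curves with a weighting of the dual graph. A weighting extends uniquely to nearby curves, so $\mathfrak W_A\to\Mbar_{g,n}$ is \'etale. Its pullback to $\Mbar_\Gamma$ is a disjoint union, over the weightings $w$ of $\Gamma$, of products of stacks of the same kind. Write $\zeta_{\Gamma,w}$ for the map from such a product to $\mathfrak W_A$.

\begin{definition}\label{def:cR}
Let $R$ be an $R$-matrix, and write $R(k,z)1=\exp(\sum_{m\geq1}\beta_mz^m)$ in the algebra $V[[z]]$. On $\mathfrak W_A$ we define the locally finite sum
\[
c_R(A;v)=\sum_{(\Gamma,w)}\frac1{|\Aut(\Gamma,w)|}\,\zeta_{\Gamma,w,*}\operatorname{Cont}(\Gamma,w).
\]
Here $\operatorname{Cont}(\Gamma,w)$ is the contraction of the following tensors:
\begin{itemize}
\item $R(a_i,\psi_i)v_i$ at leg $i$;
\item $\bigl(\eta^{-1}-(R(w_h,\psi_h)\otimes R(w_{h'},\psi_{h'}))\eta^{-1}\bigr)/(\psi_h+\psi_{h'})$ at the edge $(h,h')$;
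\item $\tau_{g(x)}\bigl(-,\dots,-,\exp(-\sum_m\beta_m\kappa_m)\bigr)$ at the vertex $x$.
\end{itemize}
\end{definition}

The edge term is a power series because $R(a,z)R(-a,-z)^*=1$, where the adjoint is taken for $\eta$. The slopes of $\alpha$ give a map $U_A\to\mathfrak W_A$. We pull $c_R$ back along it and extend the result to a cycle class on $Y$ in any way. The product $c_R\cdot\LogDR$ does not depend on the extension.

\begin{proposition}\label{prop:Rtft}
The classes $c_R(A;v)\cdot\LogDR_g(A)$ form a toric field theory, both in Chow and in cohomology.
\end{proposition}

\begin{proof}
We first check the usual identities for $c_R$ on the stacks $\mathfrak W_A$, as in \cite[Section~2]{PPZ}. The intersection theory of boundary strata is the same there as on $\Mbar_{g,n}$.

Pull back along a gluing map with weights $b,-b$ at the new node. The vertex terms are multiplicative. The graphs that do not contain the new edge contribute $\eta^{-1}$ at the node. Those that do contain it contribute the edge term times the excess class $-\psi-\psi'$. The total is $(R(b,\psi)\otimes R(-b,\psi'))\eta^{-1}$. Hence
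\begin{equation}\label{eq:csplit}
\gl^*c_R\ \text{ is the class $c_R$ of the unglued curve, with $\eta^{-1}$ inserted at the node.}
\end{equation}

Next pull back along the map $\pi$ that forgets a marking $n+1$ of tangency $k$. The relation $\pi^*\kappa_m=\kappa_m-\psi_{n+1}^m$ produces the leg term $R(k,\psi_{n+1})1$. The corrections to the $\psi$-classes produce the graphs in which the new marking lies on a trivalent rational vertex. At a leg the correction is $(1-R(a_i,\psi))v_i/\psi$, as required. At an edge put $X=R(w,\psi)$ and $X'=R(-w,\psi')^*$, so that the edge term is $E(\psi,\psi')=(1-XX')/(\psi+\psi')$. The correction is
\[
\frac{E(0,\psi')-E(\psi,\psi')}{\psi}+\frac{E(\psi,0)-E(\psi,\psi')}{\psi'}=\frac{1-X}{\psi}\cdot\frac{1-X'}{\psi'},
\]
which is the product of the two new edge terms. So $\pi^*c_R(A;v)=c_R(A,k;v,1)$.

Together with Proposition~\ref{prop:drtft}, these identities give (T1)--(T4), since $\LogDR$ annihilates cycles supported where there is no balanced function.

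For (T5), write $\gl^*\LogDR_{g+1}(A)=\sum_bD_b$, where
\[
D_b=\LogDR_g(A,b,-b)\cdot\prod_s\Phi(\max(\delta_s,0)).
\]
Work on a test space $T$ for a log blowup on which each $\delta_s$ is everywhere comparable with $0$. Let $T_b\subset T$ be the open set where a balanced function for $(A,b,-b)$ exists and $\delta=0$. There the function glues to a balanced function for $A$ with weights $b,-b$ on the new edge. By \eqref{eq:csplit}, the class $\gl^*c_R(A;v)-c_R(A,b,-b;v,\eta^{-1})$ is supported on $T\setminus T_b$.

This complement is covered by the closed set where no balanced function exists and the closed sets $\delta_s<0$ and $\delta_s>0$. The class $D_b$ is zero on the first set. It is zero where $\delta_s<0$, because $\max(\delta_s,0)$ vanishes there. It is zero where $\delta_s>0$, because by (T4) we may use $\max(-\delta_s,0)$ instead. So $D_b$ annihilates the difference, and (T5) follows.
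\end{proof}

\section{Divisibility by the double ramification cycle}\label{sec:division}

Fix $g\geq1$, and put $B=\Mcal_{g,1}$ and $\overline B=\Mbar_{g,1}$. Let $\pi:\Ccal\to B$ be the universal curve, $x_0$ its section and $J$ its Jacobian. Products in this section are taken over $B$. We number the markings $0,\dots,n$, and map $\Mbar_{g,n+1}$ to $\overline B$ by keeping marking $0$.

\subsection{Correspondences}

Consider the category of smooth Deligne--Mumford stacks proper over $\overline B$, with the Chow groups of fibre products as morphisms \cite{CH}. Pullback, pushforward and multiplication by a cycle class are morphisms in this category, and it acts on $\HH$. The correspondences supported over $\overline B\setminus B$ form an ideal. By the localisation sequence, the quotient is the category of correspondences between the restrictions of these stacks to $B$.

A \emph{realisation} $\Fcal$ is a linear functor from this quotient category to non-negatively graded vector spaces, with the same degree shifts as for Chow groups. One realisation is $X\mapsto\HH(X)$.

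For a second one, let $X$ be the restriction of $\overline X$ to $B$. Let $\HH_c(X)\subset\HH(\overline X)$ consist of the classes that \emph{vanish over the boundary}, meaning on every test space lying over $\overline B\setminus B$. By resolution of singularities, these are exactly the classes annihilated by the ideal above. So $\HH_c$ does not depend on $\overline X$, and it is a realisation. Restriction gives a natural transformation $\HH_c\to\HH$. Note that $\HH_c^0(B)=0$.

Let $L=(L_1,\dots,L_m)$ be line bundles of fibre degree $0$ on $\Ccal\times X$. For a polynomial $\zeta\in\Fcal(J^m)[\xi_1,\dots,\xi_m]$, with variables of degree $1$, we define $\zeta(L)\in\Fcal(X)$ by pulling back along $X\to J^m$ and substituting $\xi_s=c_1(x_0^*L_s)$. We think of $\zeta$ as a class on the Picard stack.

For $M\geq2g-1$ the map $\Sym^M\Ccal\to J$, $E\mapsto\Ocal(E-Mx_0)$, is a projective bundle of relative dimension $M-g$, and $\xi$ is a relative hyperplane class. The projective bundle formula is an identity of correspondences. Hence in any fixed degree, for $M$ large, evaluation on the bundles $\Ocal(E_s-Mx_0)$ is an isomorphism
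\begin{equation}\label{eq:proj}
\Fcal(J^m)[\xi_1,\dots,\xi_m]\xrightarrow{\ \sim\ }\Fcal\bigl((\Sym^M\Ccal)^m\bigr).
\end{equation}
This also applies to realisations of the form $\Fcal(-\times\Ccal^n)$ and $\HH(-\times\Mcal_{g,2})$.

\subsection{The statement}

Let $Y$ be a log blowup of $\Mbar_{g,n+1}$. Its restriction $Y_B$ to $B$ parametrises curves with rational tails. Contracting the tails gives a proper map $p:Y_B\to\Ccal^n$, which is an isomorphism away from the diagonals $x_i=x_l$ for $0\leq i<l\leq n$. Put
\[
L_A=\omega^{-k}\Bigl(\sum_{i=0}^n(a_i-k)x_i\Bigr).
\]
If we normalise $\alpha$ to vanish on the vertex of genus $g$, then $\omega_{\log}^{-k}(\alpha)$ is the pullback of $L_A$. Moreover, $\omega_{\log}$ is trivial along the markings. So over $B$ we have
\begin{equation}\label{eq:rt}
\LogDR_g(A)=p^*[0](L_A),\qquad \Phi(\delta)=p^*\bigl(c_1(x_n^*L_A)-c_1(x_{n-1}^*L_A)\bigr),
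\end{equation}
where $[0]$ is the zero section of $J^r$ and, in the second formula, $a_{n-1}=a_n=0$.

It is convenient to record a tangency $a$ and a vector $v$ as the single insertion $vt^{a-k}$ in the group algebra $\Acal=V[N]$. We extend all systems of classes multilinearly to $\Acal$, by zero when the type is wrong. A system $Z$ in genus $g$ is \emph{constant on tails} if its pullback along the gluing of any rational tail is $Z\otimes1$, with the insertions on the tail replaced by their product.

\begin{theorem}\label{thm:division}
Let $Z(A;v)$ be a symmetric system of logarithmic classes of codimension $D$ in genus $g$. Suppose that it is constant on tails and satisfies \textup{(T2)}, and \textup{(T4)} for $b=0$. Take $\Fcal=\HH$; if all $Z(A;v)$ vanish over the boundary, we may also take $\Fcal=\HH_c$. Then the following hold in $\Fcal(Y_B)$.
\begin{enumerate}
\item $Z(A;v)=0$ if two of the $v_i$ are different primitive idempotents.
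\item For each $\eps$ there is a unique $f\in\Fcal(B)[\xi_1,\dots,\xi_r]$ of degree $D-rg$ such that, for all $A$,
\[
Z(A;\eps,\dots,\eps)=\tau_g(\eps)\cdot p^*\bigl([0](L_A)\cdot f(L_A)\bigr).
\]
\end{enumerate}
\end{theorem}

\subsection{Descent to powers of the universal curve}

\begin{lemma}\label{lem:descent}
Let $Z$ be constant on tails. There are unique classes $y(\gamma_0,\dots,\gamma_n)\in\Fcal(\Ccal^n)$, for $\gamma_i\in\Acal$, with $Z=p^*y$. The restriction of $y$ to the diagonal $x_i=x_l$ is obtained by replacing $\gamma_i,\gamma_l$ with their product.
\end{lemma}

\begin{proof}
Put $y=p_*Z$ and use induction on $n$. The case $n=0$ is trivial. Let $\Delta$ be a diagonal, and let $y_\Delta\in\Fcal(\Delta)$ be the class with the two insertions multiplied.

A test space $T\to p^{-1}(\Delta)$ lies over a boundary divisor whose rational tail carries both markings. By Lemma~\ref{lem:lift} and the induction hypothesis, $Z|_T$ is the pullback of $y_\Delta$. The restriction $y|_\Delta$ is the pushforward of $Z$ capped with a cycle on $p^{-1}(\Delta)$, and this cycle pushes forward to $[\Delta]$. So $y|_\Delta=y_\Delta$.

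It follows that $Z-p^*y$ vanishes on every test space lying over a diagonal. The correspondence $1-p^*p_*$ is supported over the diagonals, so it annihilates $Z-p^*y$. It also fixes this class, since $p_*(Z-p^*y)=0$. Hence $Z=p^*y$. Uniqueness holds because $p_*p^*=1$.
\end{proof}

For $\Fcal=\HH$ this proof only uses the classes over $B$.

\subsection{Proof of Theorem~\ref{thm:division}}

\begin{proof}
We work with the classes $y$ of Lemma~\ref{lem:descent}. They inherit the symmetry and (T2).

For (1), we may assume that $v_0=\eps$ and $v_1=\eps'\neq\eps$. Add $M$ points with tangency $k$ and vector $\eps'$. The resulting class on $\Ccal^n\times\Sym^M\Ccal$ vanishes on the divisor $\Ccal^n\times\Sym^{M-1}\Ccal$ where a new point equals $x_0$, since $\eps\eps'=0$. For $M$ large, \eqref{eq:proj} shows that restriction to this divisor is injective in degree $D$. So the class is zero. Setting all new points equal to $x_1$ gives (1).

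For (2), take all $v_i=\eps$. By (1) and (T2), a point of tangency $k$ other than $x_0$ can be forgotten. Write $m_l=a_l-k$ for $l\geq1$. The tangency $a_0$ is determined by the $m_l$.

\emph{Step 1: descent to the Picard stack.} Consider the list in which each of the $2r$ vectors $\pm u_s$ occurs $M$ times among the $m_l$. By symmetry and \eqref{eq:proj}, its class $y$ comes from a unique $\zeta'\in\Fcal(J^{2r})[\xi]$. Setting points equal to $x_0$ shows that $\zeta'$ is independent of the large integer $M$.

Now take any list, and any decomposition $m_l=m_l^+-m_l^-$ with $m_l^\pm\in\mathbb N^r$. Restricting to diagonals gives
\[
y=\zeta'(L^+,L^-),\qquad L^\pm=\Ocal\Bigl(\sum_lm_l^\pm(x_l-x_0)\Bigr).
\]
Adding points with $m^+=m^-=u_s$ does not change $y$. Take $M$ such points for each $s$ and use the injectivity in \eqref{eq:proj}. We find that
\[
\zeta'(L^+\otimes E,L^-\otimes E)=\zeta'(L^+,L^-)
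\]
holds in $\Fcal(J^{3r})[\xi]$, and hence for all tuples of degree $0$ line bundles. Substituting $E=(L^-)^{-1}$ shows that $\zeta'$ depends only on $L^+\otimes(L^-)^{-1}$. This differs from $L_A$ by the fixed bundle $\omega^{-k}((2g-2)kx_0)$. So there is a unique $\zeta\in\Fcal(J^r)[\xi]$ with $y=\zeta(L_A)$ for all $A$.

\emph{Step 2: the Poincar\'e class annihilates $\zeta$.} Apply (T4) to two points $x,x'$ of tangency $0$, in the presence of $M$ points with $m_l=u_s$ for each $s$. By \eqref{eq:rt} and \eqref{eq:proj}, and after a translation depending on $(x,x')$, we obtain
\[
\zeta(L)\cdot\bigl(c_1(x^*L_s)-c_1(x'^*L_s)\bigr)=0\quad\text{in }\Fcal(J^r\times\Ccal^2)[\xi],
\]
where $L$ is universal. The second factor does not involve $\xi$, so it annihilates every coefficient $\zeta_j\in\Fcal(J^r)$ of $\zeta$.

Put $x'=x_0$ and sum the second factor over $g$ independent points $x$. Up to sign, the sum is the pullback of the first Chern class of the Poincar\'e bundle along the surjection $\Ccal^g\to J$. Pullback along this surjection is injective. Hence the Poincar\'e class $\ell$ on $J^r\times J^r$ satisfies $\ell\cdot\mathrm{pr}_1^*\zeta_j=0$.

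\emph{Step 3: Fourier inversion.} Let $q:J^r\to B$ be the projection. The Fourier transform of $\zeta_j$ is
\[
\mathrm{pr}_{2,*}\bigl(e^\ell\cdot\mathrm{pr}_1^*\zeta_j\bigr)=q^*q_*\zeta_j.
\]
This is also the Fourier transform of $[0]\cdot q^*q_*\zeta_j$. The Fourier transform is an invertible correspondence over $B$ \cite{DM}, so $\zeta_j=[0]\cdot q^*q_*\zeta_j$. Thus $f=\tau_g(\eps)^{-1}q_*\zeta$ has the required property. It is unique because $\zeta$ is.
\end{proof}

\begin{corollary}\label{cor:vanish}
Let $Z$ be as in Theorem~\ref{thm:division}. If $Z$ vanishes over the boundary and $D\leq rg$, then $Z=0$.
\end{corollary}

\begin{proof}
Take $\Fcal=\HH_c$. The polynomial $f$ has degree at most $0$, and $\HH_c^0(B)=0$. So $Z$ is zero in $\HH_c(Y_B)$, which is a subspace of $\HH(Y)$.
\end{proof}

\section{Reconstruction of the double ramification cycle}\label{sec:reconstruction}

The boundary divisors of $\Mbar_{g,n+1}$ that lie over $\overline B\setminus B$ are the loop divisor and the separating divisors with two sides of positive genus. By Lemma~\ref{lem:lift}, a class whose pullbacks along these gluing maps are zero vanishes over the boundary.

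\begin{theorem}\label{thm:reconstruction}
Every toric field theory, in Chow or in cohomology, agrees with $\tau\cdot\LogDR$ in codimension at most $rg$ in each genus $g$.
\end{theorem}

\begin{proof}
In genus $0$ this follows from (T1) and (T3). Suppose that it first fails in genus $g\geq1$. Let $Z$ be the part of $\Omega_g-\tau_g\LogDR_g$ of the lowest codimension $D$ in which this difference is non-zero for some insertions. Then $D\leq rg$.

The system $Z$ is symmetric and satisfies (T2) and (T4). The classes $\Omega_g$ have no terms of codimension below $D$, so (T3) shows that $Z$ is constant on tails.

Along the remaining gluing maps, (T3) and (T5) express the pullback of $\Omega_g$ through classes $\Omega_h$ with $h<g$. These begin with $\tau_h\LogDR_h$. Only those leading terms contribute in codimension at most $rg$. By Proposition~\ref{prop:drtft}, $Z$ therefore vanishes over the boundary. Corollary~\ref{cor:vanish} gives $Z=0$, a contradiction.
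\end{proof}

Now let $r=1$ and $V=\C$. For classes $\Omega_g(A)\in\CH^g(\Mbar_{g,n})$ and the map $\gl:\Mbar_{g,n}\to\Mbar_{g+1,n-2}$, \emph{Zvonkine's formula} is
\begin{equation}\label{eq:zvonkine}
\gl^*\Omega_{g+1}(A)=\sum_{b\in\Z}\sum_{(\Gamma,w)}\frac{\prod_e|w_e|}{|\Aut(\Gamma,w)|}\,\zeta_{\Gamma,*}\bigl(\Omega(w|_{x})\otimes\Omega(w|_{x'})\bigr).
\end{equation}
Here $\Gamma$ has two vertices $x,x'$ and no loops, with leg $n-1$ at $x$ and leg $n$ at $x'$. The weighting $w$ is one for $(A,b,-b)$. Its values $w_e$ on the edges at $x$ are all positive if $b\geq0$, and all negative if $b<0$.

\begin{theorem}\label{thm:classical}
Let $\Omega_g(A)\in\CH^g(\Mbar_{g,n})$ satisfy \textup{(T1)}, \textup{(T2)}, \textup{(T3)} and \eqref{eq:zvonkine}. Then $\Omega=\DR$.
\end{theorem}

\begin{proof}
The cycles $\DR$ satisfy (T1)--(T3) by pushforward from Proposition~\ref{prop:drtft}, and \eqref{eq:zvonkine} by \cite[Theorem~B]{Spe}. Let $Z=\Omega_g-\DR_g$ in the first genus where this system is non-zero. As before, $Z$ is constant on tails and vanishes over the boundary. By Corollary~\ref{cor:vanish} it suffices to prove (T4) for $b=0$.

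The left side of \eqref{eq:zvonkine} is invariant under exchanging the last two markings. This exchange swaps the terms with $b>0$ and those with $b<0$. So the part with $b=0$ is invariant: its sum over positive weightings equals the same sum over negative weightings.

Subtract this identity for $\DR$ from the identity for $\Omega$. Only graphs with a vertex of genus $g$ survive. These are the rational tail divisors $D_\Gamma$ that separate the last two markings. As $Z$ is constant on tails, we obtain
\[
Z(A,0,0)\cdot\sum_\Gamma w_e\,[D_\Gamma]=0.
\]
Over $B$ the sum equals $\Phi(\alpha(p_n)-\alpha(p_{n-1}))=\Phi(\delta)$. Since $Z$ vanishes over the boundary, this gives $Z(A,0,0)\cdot\Phi(\delta)=0$.
\end{proof}

\section{The classification}\label{sec:classification}

From now on $\HH$ is cohomology. In this section we prove the following result.

\begin{theorem}\label{thm:classification}
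Every toric field theory equals $c_R\cdot\LogDR$ for a unique normalised $R$-matrix $R$.
\end{theorem}

Fix $d\geq1$. A \emph{deformation of order $d$} is a symmetric system $Z_g$ of codimension $rg+d$ that satisfies (T2), (T4), (T5) and the linearisation of (T3),
\begin{equation}\label{eq:linear}
\gl^*Z_g=Z_{g_1}\otimes\tau_{g_2}\LogDR_{g_2}+\tau_{g_1}\LogDR_{g_1}\otimes Z_{g_2},
\end{equation}
with $\eta^{-1}$ inserted at the node. If two toric field theories agree below codimension $rg+d$, then by Theorem~\ref{thm:reconstruction} their difference in codimension $rg+d$ is a deformation.

Call a function $Q:N\to\End(V)$ \emph{admissible} if $Q(-a)^*=(-1)^{d+1}Q(a)$. If two $R$-matrices first differ by $Q(a)z^d$, then $Q$ is admissible. Their graph sums then agree below codimension $d$, and in codimension $d$ they differ by
\begin{equation}\label{eq:rho}
\begin{split}
\rho_Q={}&\sum_i\tau_g(\dots,Q(a_i)v_i,\dots)\,\psi_i^d-\tau_g(v,Q(k)1)\,\kappa_d\\
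&-\sum_{(\Gamma,w)}\frac{\tau_\Gamma\bigl(v,(Q(w_h)\otimes1)\eta^{-1}\bigr)}{|\Aut(\Gamma,w)|}\,\zeta_{\Gamma,w,*}\sum_{p+q=d-1}\psi_h^p(-\psi_{h'})^q.
\end{split}
\end{equation}
The last sum is over graphs with one edge $(h,h')$, and $\tau_\Gamma$ is the product of $\tau$ over the vertices. Taking $R=\exp(Qz^d)$ shows that $\rho_Q\cdot\LogDR$ is a deformation. We will show that there are no others.

\subsection{Genus zero}

\begin{proposition}\label{prop:genus0}
Every deformation agrees in genus $0$ with $\rho_Q$ for some admissible $Q$. Moreover, $\rho_Q$ vanishes in genus $0$ if and only if $Q$ is diagonal and its entries are polynomials of degree at most $d+1$.
\end{proposition}

\begin{proof}
Put $n=d+3$, and write $\langle\gamma_1,\dots,\gamma_n\rangle$ for the integral of $Z_0(\gamma_1,\dots,\gamma_n)$.

\emph{These numbers determine $Z_0$.} Suppose that they vanish. Then $Z_0=0$ for at most $n$ markings. For $m>n$ markings, $Z_0$ vanishes over the boundary of $\Mbar_{0,m}$ by induction on $m$. A class of complementary degree on a log blowup has positive degree. It restricts to zero on $\Mcal_{0,m}$, because $H^i(\Mcal_{0,m})$ has weight $2i$. By \cite{Del} it is pushed forward from a resolution of the boundary, so it pairs to zero with $Z_0$. Poincar\'e duality gives $Z_0=0$.

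\emph{The equations they satisfy.} The bracket is symmetric, and by (T2) it vanishes if some $\gamma_i=1$. Pair $Z_0$ on $\Mbar_{0,n+1}$ with a WDVV relation between boundary divisors. By \eqref{eq:linear} and Lemma~\ref{lem:lift}, only divisors with two markings on one side contribute, and we get
\begin{equation}\label{eq:wdvv}
\langle\gamma_1\gamma_2,\gamma_3,\gamma_4,\dots\rangle+\langle\gamma_1,\gamma_2,\gamma_3\gamma_4,\dots\rangle
=\langle\gamma_1\gamma_3,\gamma_2,\gamma_4,\dots\rangle+\langle\gamma_1,\gamma_3,\gamma_2\gamma_4,\dots\rangle.
\end{equation}

\emph{Their solutions.} Let $I\subset\Acal\otimes\Acal$ be the ideal of the diagonal, and put $\partial\gamma=\gamma\otimes1-1\otimes\gamma$. As a module over $1\otimes\Acal$ we have $I\cong(\Acal/\C)\otimes\Acal$. So the rule
\[
\Lambda\bigl(\partial\gamma_1\cdots\partial\gamma_{n-1}\cdot(1\otimes\gamma_n)\bigr)=\langle\gamma_1,\dots,\gamma_n\rangle
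\]
defines a linear form on the $(n-1)$-st symmetric power of $I$ over $1\otimes\Acal$. In $\Acal\otimes\Acal$ we have
\[
\partial\gamma\,\partial\gamma'=\partial(\gamma\gamma')-\partial\gamma\cdot(1\otimes\gamma')-\partial\gamma'\cdot(1\otimes\gamma).
\]
With this identity, \eqref{eq:wdvv} says exactly that multiplication by $\partial\gamma_1$ can be moved from one factor to another. Hence $\Lambda$ factors through $\Sym^{n-1}_{\Acal\otimes\Acal}I$. The algebra $\Acal$ is smooth, so $I$ is locally the unit ideal or generated by a regular sequence, and this symmetric power equals $I^{n-1}$.

Extend $\Lambda$ to a linear form on $\Acal\otimes\Acal$ that, like the bracket, is supported in total degree $-2k\in N$. Let $\iota$ exchange the two tensor factors. The symmetry of the bracket in $\gamma_1$ and $\gamma_n$ reads
\[
\Lambda\bigl(\partial\gamma_2\cdots\partial\gamma_{n-1}\cdot(\gamma_1\otimes\gamma_n-\gamma_n\otimes\gamma_1)\bigr)=0.
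\]
So $\Lambda\circ\iota=(-1)^n\Lambda$ on $I^{n-2}$. After averaging we may assume that this holds everywhere. Then $\Lambda=\Lambda_Q$ for an admissible $Q$, where
\[
\Lambda_Q(vt^{a-k}\otimes v't^{-a-k})=\eta(Q(a)v,v').
\]

\emph{Comparison with $\rho_Q$.} For a set $S$ of markings, let $\gamma_S$ be the product of their insertions. The top power of a $\psi$-class and the top $\kappa$-class have integral $1$ in genus $0$. So \eqref{eq:rho} gives
\[
\int_{\Mbar_{0,n}}\rho_Q=\sum_{S\subset\{1,\dots,n-1\}}(-1)^{|S|+1}\Lambda_Q(\gamma_S\otimes\gamma_{S^c})
=(-1)^n\Lambda_Q\bigl(\partial\gamma_1\cdots\partial\gamma_{n-1}\cdot(1\otimes\gamma_n)\bigr).
\]
Here $S=\varnothing$ is the $\kappa$-term, the sets with $|S|=1$ or $|S^c|=1$ are the leg terms, and the other sets are the boundary terms. Therefore $Z_0=\rho_{(-1)^nQ}$ in genus $0$.

Finally, $\rho_Q$ vanishes in genus $0$ exactly when $\Lambda_Q(I^{d+2})=0$. This says that the operator $vt^{a-k}\mapsto Q(a)v\,t^{a-k}$ on $\Acal$ is a differential operator of order at most $d+1$. Differential operators commute with idempotents, and those that preserve the $N$-grading are polynomials in the Euler operators. This is the stated condition.
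\end{proof}

\subsection{Integrating out the double ramification cycle}

Let $Z$ be a deformation with $Z_0=0$. By \eqref{eq:linear}, each $Z_g$ with $g\geq1$ is constant on tails. Fix $\eps$. Theorem~\ref{thm:division} gives polynomials
\[
f_g\in\HH(\Mcal_{g,1})[\xi]
\]
of degree $d$. If $Z_g$ vanishes over the boundary, then $f_g$ is the restriction of a polynomial $f_g^c$ with coefficients in $\HH_c(\Mcal_{g,1})\subset\HH(\Mbar_{g,1})$. We write $\deg_\xi$ for the degree in the variables $\xi$ alone.

Fix a multi-index $j\in\mathbb N^r$, and let $\varphi_g$ and $\varphi_g^c$ be the coefficients of $\xi^j$. Take $n=rg+|j|$ markings besides marking $0$, and give each a direction $s(l)\in\{1,\dots,r\}$. In each direction $s$ there are $g$ markings that we call \emph{quadratic} and $j_s$ that we call \emph{linear}. For $b\in\Z^n$ put $a_l=k+b_lu_{s(l)}$ for $l\geq1$, which determines $a_0$. Let
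\[
W_g(b)\in\HH^{d-|j|}(\Mbar_{g,1})
\]
be the pushforward of $Z_g(A;\eps,\dots,\eps)$. Put $c_g=\tau_g(\eps)\,(g!)^r\,j!$, a non-zero constant.

\begin{lemma}\label{lem:test}
There is a finite linear combination $F_g$ of the classes $W_g(b)$ with the following properties. Here $g=g_1+g_2$ with $g_1,g_2\geq1$, and marking $0$ lies on the first component.
\begin{enumerate}
\item If $\deg_\xi f_g\leq|j|$, then $F_g=c_g\varphi_g$ on $\Mcal_{g,1}$.
\item If $\deg_\xi f_{g_i}\leq|j|$ for $i=1,2$, then $F_g=c_g(\varphi_{g_1}\otimes1+1\otimes\varphi_{g_2})$ on $\Mcal_{g_1,2}\times\Mcal_{g_2,1}$.
\item If $f_{g_1}=0$, if $Z_{g_2}$ vanishes over the boundary, and if $\deg_\xi f^c_{g_2}\leq|j|$, then $F_g=c_g(1\otimes\varphi^c_{g_2})$ on $\Mcal_{g_1,2}\times\Mbar_{g_2,1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We show that on each of these spaces $W_g(b)$ is a polynomial in $b$ of degree at most $2rg+d$, and that the stated class is the coefficient of
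\[
b^\flat=\prod_{l\text{ quadratic}}b_l^2\prod_{l\text{ linear}}b_l.
\]
This suffices, because a coefficient of a polynomial of bounded degree is a fixed linear combination of its values. We treat (2). Statement (1) is the same computation with one component. Statement (3) is the same computation with one summand, in the realisation $\HH_c$ on the second factor.

By \eqref{eq:linear} and Lemma~\ref{lem:lift}, the pullback of $W_g(b)$ is a sum over the ways of distributing the points $x_1,\dots,x_n$ over the two components. By Theorem~\ref{thm:division}, each summand is $\tau_g(\eps)$ times the integral, over the positions of the points, of
\begin{equation}\label{eq:integrand}
\Theta_1\cdot\Theta_2\cdot\bigl(f_{g_1}(L^{(1)})+f_{g_2}(L^{(2)})\bigr),\qquad\Theta_i=[0](L^{(i)}).
\end{equation}
Here $L^{(i)}$ is the tuple of line bundles on component $i$. The base point is marking $0$ on the first component and the node on the second. By \cite{DM,Hai} we have
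\[
\Theta_i=\prod_{s=1}^r\frac1{g_i!}\Bigl(-\tfrac12\pi_*\bigl(c_1(L_s^{(i)})^2\bigr)\Bigr)^{g_i}.
\]
The class $c_1(L^{(i)})$ is affine linear in $b$, which proves the polynomiality. It depends on the position of $x_l$ only if $x_l$ lies on component $i$, and then only through the term $b_lu_{s(l)}[x_l]$.

Expand the factors of \eqref{eq:integrand} in monomials in $b$, and let $x_l$ lie on component $i$. A term of $\Theta_i$ of degree $0$ in $b_l$ does not depend on $x_l$. A term of degree $1$ depends on $x_l$ only through a single factor $c_1(x_l^*L')$, for line bundles $L'$ of fibre degree $0$. In both cases the integral over $x_l$ is zero. So in a non-zero contribution to $b^\flat$, each point satisfies one of two conditions: the factor $f$ lies on its component and supplies a power of $b_l$, or $\Theta_i$ supplies $b_l^2$.

The $|j|$ linear points must satisfy the first condition, and they exhaust the degree of $f$. So they all lie on the component of $f$, and they integrate to $j!$ times the coefficient of $\xi^j$. All quadratic points then satisfy the second condition. As $\Theta_i$ has degree at most $2g_i$ in the variables of each direction, component $i$ carries exactly $g_i$ quadratic points of each direction.

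These integrate to $(g_i!)^r$, since the Abel--Jacobi map $(x_l)\mapsto\sum b_lx_l$ on $g_i$ points has degree $g_i!\prod b_l^2$. There are $\binom g{g_1}^r$ ways to distribute the quadratic points. Multiplying these factors gives $c_g$.
\end{proof}

\subsection{Large genus}

Let $Q$ be admissible and diagonal, with entries that are polynomials of degree at most $d+1$. Let $q(a)$ be its entry at $\eps$. There is a unique homogeneous polynomial $P(K,\xi)$ of degree $d+1$ with $P(1,-a)=-q(a)$. Admissibility says that $P$ is even in $K$, so we can write
\[
P(K,\xi)=\sum_{i=-1,1,3,\dots}K^{i+1}P_i(\xi),
\]
where the $P_i$ are arbitrary homogeneous polynomials of degree $d-i$.

\begin{lemma}\label{lem:hodge}
For $g$ large, the deformation $\rho_Q\cdot\LogDR$ has $f_g=\sum_{i=1,3,\dots}\uk_i\,P_i(\xi)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:genus0} and \eqref{eq:csplit}, the classes $\rho_Q$ over $B$ are constant on tails. So they descend to $\Ccal^n$ by Lemma~\ref{lem:descent}. We claim that, with $K=c_1(\omega)$,
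\[
\rho_Q(A;\eps,\dots,\eps)=\tau_g(\eps)\cdot\pi_*P(K,c_1(L_A)).
\]
Away from the diagonals the sections are disjoint, and $[x_i]^2=-\psi_i[x_i]$. There we find
\[
\pi_*P(K,c_1(L_A))=-q(k)\uk_d+\sum_i\bigl(q(a_i)-q(k)\bigr)\psi_i^d=\sum_iq(a_i)\psi_i^d-q(k)\kappa_d,
\]
in agreement with \eqref{eq:rho}. Both sides of the claim are compatible with restriction to diagonals, so they agree on each stratum $\Mcal_{g,m}$ of $\Ccal^n$. Up to sign, the normal Euler classes are monomials in $\psi$-classes. The claim follows from Section~\ref{subsec:stable}.

After multiplication by $[0](L_A)$ we may replace $c_1(L_A)$ with $\xi$, which proves the lemma.
\end{proof}

\begin{proposition}\label{prop:large}
Let $Z$ be a deformation with $Z_0=0$. There is a $Q$ as above such that $Z-\rho_Q\cdot\LogDR$ has $f_g=0$ for all large $g$ and all $\eps$.
\end{proposition}

\begin{proof}
We treat each $\eps$ separately.

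First, the two pullbacks of $f_g$ to $\Mcal_{g,2}$ agree. To see this, add two markings of tangency $k$ to an arbitrary list $A$, and apply Theorem~\ref{thm:division} with either one as base point. The two resulting classes $\xi$ agree after multiplication by $[0](L_A)$. Now \eqref{eq:proj} over $\Mcal_{g,2}$, followed by pushforward along $J^r$, shows that the two polynomials are equal. So for large $g$ the coefficients of $f_g$ are polynomials in the $\uk_m$ alone.

Let $e\leq d$ be such that $\deg_\xi f_g\leq e$ for all large $g$. Take $j$ with $|j|=e$, and put $i=d-e$. We claim that for all large $g$ we have $\varphi_g=c\,\uk_i$, with a constant $c$ that is zero if $i$ is even. Given the claim, Lemma~\ref{lem:hodge} lets us cancel all these coefficients and lower $e$. The proposition then follows by descending induction.

Suppose $i=0$. The degree hypothesis of Lemma~\ref{lem:test} then holds in every genus, so the numbers $\varphi_g$ satisfy $\varphi_g=g\varphi_1$. By (T5), $Z_1$ vanishes over the boundary. Hence $\varphi_1$ comes from $\HH^0_c(\Mcal_{1,1})=0$.

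Suppose $i>0$, and take $g_1,g_2$ large with sum $g$. The class $F_g-c_g\varphi_g(\uk)$ on $\Mbar_{g,1}$ vanishes on $\Mcal_{g,1}$. So its restriction to the divisor $\Mcal_{g_1,2}\times\Mcal_{g_2,1}$ is a multiple of the Euler class $-\psi-\psi'$ of the node. On this divisor $\uk_m$ restricts to $\uk_m'+\uk_m''+\psi^m+\psi'^m$. Setting $\psi'=-\psi$ in Lemma~\ref{lem:test}(2), we obtain the identity of polynomials
\[
\varphi_g\bigl(\uk'_m+\uk''_m+\psi^m+(-\psi)^m\bigr)=\varphi_{g_1}(\uk'_m)+\varphi_{g_2}(\uk''_m).
\]
Setting $\psi$ and one family of kappa classes to zero gives $\varphi_{g_1}=\varphi_g=\varphi_{g_2}$. Setting only $\psi=0$ shows that this polynomial is additive, so it equals $c\,\uk_i$. What remains is $c\,(\psi^i+(-\psi)^i)=0$, which proves the claim.
\end{proof}

\subsection{Small genus}\label{subsec:small}

\begin{proposition}\label{prop:small}
Let $Z$ be a deformation with $Z_0=0$, and with $f_g=0$ for all large $g$ and all $\eps$. Then $Z=0$.
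\end{proposition}

\begin{proof}
Suppose that $g\geq1$ is the first genus with $Z_g\neq0$. By \eqref{eq:linear} and (T5), $Z_g$ vanishes over the boundary. By Theorem~\ref{thm:division}, we have $f_g^c\neq0$ for some $\eps$. Choose $j$ with $|j|=\deg_\xi f^c_g$ and $\varphi_g^c\neq0$. Take $G>g$ very large, and consider $F=F_{G+g}$.

Let $U\subset\Mbar_{G+g,1}$ be the open substack where the component through the marking has geometric genus at least $G$. Stratify $U$ by the stable graphs in which every edge meets the marked vertex $x$. The strata are the smooth stacks
\[
\Bigl(\Mcal_{g(x),n(x)}\times\prod_{x'\neq x}\Mbar_{g(x'),n(x')}\Bigr)\Big/\Aut.
\]
The number $3g(x)+n(x)$ increases whenever one of these edges is smoothed, so it orders the strata. The unique stratum where it is smallest is $S=\Mcal_{G,2}\times\Mbar_{g,1}$, and $S$ is closed in $U$. Up to sign, each factor of a normal Euler class is monic in a $\psi$-class at $x$. By Section~\ref{subsec:stable}, multiplication by the Euler class is injective in our range of degrees.

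We claim that $F$ vanishes on every stratum other than $S$. As $F$ is a combination of pushforwards of classes $Z_{G+g}$, it suffices to show that these vanish on every test space $T$ lying over such a stratum. All curves over $T$ have a component of the same geometric genus $h\geq G$, and no node cuts off a subcurve of genus $g$ away from that component.

We prove that $Z_{g'}$ vanishes on every test space with these two properties, for $h\leq g'\leq h+g$, by induction on $g'$. If $g'=h$, all the curves have rational tails, and $Z_h$ vanishes on $T$ by Theorem~\ref{thm:division} since $f_h=0$. If $g'>h$, the generic curve has a non-separating node, or a node that cuts off a subcurve of genus $g''$ with $0<g''<g$. By Lemma~\ref{lem:lift} we may cut this node after an alteration of $T$. The piece containing the large component has genus less than $g'$, hence less than $h+g$, so it again has the two properties. In the first case (T5) and the induction hypothesis give the vanishing. In the second case we use \eqref{eq:linear}, the induction hypothesis and $Z_{g''}=0$. This proves the claim.

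It follows that $F$ vanishes on $U\setminus S$. So $F|_S$ is a multiple of the Euler class $-\psi-\psi'$, where $\psi$ belongs to the branch of genus $G$. In our range of degrees $\psi$ is a free polynomial variable, and we may substitute $\psi=-\psi'$. This annihilates $F|_S$. But Lemma~\ref{lem:test}(3) gives $F|_S=c_{G+g}(1\otimes\varphi_g^c)$, which does not involve $\psi$. Hence $\varphi_g^c=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:classification}}

\begin{proposition}\label{prop:tangent}
Every deformation of order $d$ equals $\rho_Q\cdot\LogDR$ for an admissible $Q$. This deformation is zero if and only if $Q$ is diagonal and its entries are homogeneous polynomials of degree $d+1$.
\end{proposition}

\begin{proof}
The first statement follows by applying Propositions~\ref{prop:genus0}, \ref{prop:large} and~\ref{prop:small} in turn.

If the deformation is zero, then Proposition~\ref{prop:genus0} shows that $Q$ is diagonal with polynomial entries of degree at most $d+1$. Lemma~\ref{lem:hodge} then gives $P_i=0$ for all $i\geq1$, so the entries are homogeneous of degree $d+1$. Conversely, for such a $Q$ the deformation vanishes in genus $0$ and has $f_g=0$ for large $g$. It is zero by Proposition~\ref{prop:small}.
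\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
A homogeneous polynomial of degree $d+1$ on $N$ is determined by its forward differences of order $d+1$ at $0$, and these can be prescribed freely.

Let $\Omega$ be a toric field theory. Suppose we have an $R$-matrix whose coefficients $R_1,\dots,R_{d-1}$ satisfy the normalisation condition, and for which $c_R\cdot\LogDR$ agrees with $\Omega$ below codimension $rg+d$. For $d=1$ we can take $R=1$, by Theorem~\ref{thm:reconstruction}.

By Proposition~\ref{prop:tangent}, the part of $\Omega-c_R\cdot\LogDR$ of codimension $rg+d$ is $\rho_Q\cdot\LogDR$. By the same proposition we can choose $Q$ so that $R_d+Q$ satisfies the normalisation condition. Then $R\exp(Qz^d)$ is an $R$-matrix with the required properties for $d+1$. This process converges $z$-adically and proves existence.

Suppose that two normalised $R$-matrices give the same theory and first differ by $Qz^d$. Then $\rho_Q\cdot\LogDR=0$, so $Q$ is diagonal with homogeneous entries of degree $d+1$. The normalisation forces $Q=0$, which proves uniqueness.
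\end{proof}

Theorem~\ref{inthm:B} is the combination of Theorem~\ref{thm:classification} and Proposition~\ref{prop:Rtft}.

\begin{corollary}\label{cor:genus0}
Every toric field theory in cohomology is the image of a toric field theory in Chow. If two theories in cohomology agree in genus $0$ and below codimension $rg+d$, then their difference in codimension $rg+d$ is $\rho_Q\cdot\LogDR$ for a unique admissible diagonal $Q$ whose entries are polynomials of degree at most $d-1$.
\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{thm:classification} and Proposition~\ref{prop:Rtft}. The second follows from Propositions~\ref{prop:genus0} and~\ref{prop:tangent}, since an admissible diagonal polynomial has no terms of degree $d$.
\end{proof}

\end{document}
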